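\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\proj}{\operatorname{proj}}

\title{Parameter-free accelerated proximal point method\\
for monotone and strongly monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proposes a proximal point method that satisfies the exactly optimal
residual bound of Kim's accelerated method for every maximally monotone operator.
If the operator is $\mu$-strongly monotone, the same method attains, without knowing
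$\mu$, the optimal bound of Park and Ryu up to a universal constant factor.
For a step size $\lambda$, the factor is $2$ when $\lambda\mu\ge7$, and a lower bound
shows that no deterministic method that does not know $\mu$ has a smaller factor on
that range. For every accuracy, the method needs at most
$\lceil 1/(\lambda\mu)\rceil+9$ more iterations in the worst case than the optimal
method that is given $\mu$.
\end{abstract}

\section{Introduction}

The proximal point method \cite{martinet,rockafellar} finds a zero of a maximally
monotone operator by repeatedly evaluating its resolvent. The Douglas--Rachford
splitting method, the alternating direction method of multipliers (ADMM) and the
primal-dual hybrid gradient (PDHG) method are among its instances \cite{eckstein,heyuan},
so its worst-case rate has been studied in detail.

Kim \cite{kim} accelerated the rate of the squared fixed-point residual from $O(1/i)$ to
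$R^2/i^2$, where $i$ counts iterations and $R$ bounds the initial distance to a solution.
His method is equivalent to the Halpern iteration analyzed by Lieder \cite{lieder}.
Park and Ryu \cite{parkryu} proved that this bound is exactly optimal, and they found
an exactly optimal method for $\mu$-strongly monotone operators. However, one has to choose
between the two methods in advance. The first is sublinear even under strong monotonicity,
and the second requires $\mu$, which is rarely available. Adaptive methods
\cite{suh,trandinh,zhang} and restarting \cite{kim,luyang} recover a linear rate, but
their known guarantees do not match the optimal one, even up to a constant factor.

This paper develops one method for both cases. It keeps Kim's bound, with the same
constant and under the same hypotheses, at every iteration. It is also within a universal
constant of the Park--Ryu bound for all $\mu$ and all iterations at once.
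This paper further shows that the constant cannot be $1$: no deterministic method is
exactly optimal for all $\mu$, and a factor $2$ is unavoidable.

Section~\ref{sec:prob} describes the problem and the known rates.
Section~\ref{sec:cert} studies certificates for the residual.
Section~\ref{sec:method} builds the method from them and proves its rate.
Section~\ref{sec:lower} gives the lower bound, Sect.~\ref{sec:appl} discusses
applications, and Sect.~\ref{sec:conc} concludes.

\section{Problem and existing methods}\label{sec:prob}

\subsection{Monotone inclusion with an unknown modulus}

Let $\cH$ be a real Hilbert space. For $\mu\ge0$, let $\cM_\mu(\cH)$ be the class of
maximally monotone operators $M:\cH\to2^{\cH}$ such that
\[
\ip{u-v}{x-y}\ge\mu\|x-y\|^2\quad\text{whenever } u\in Mx,\ v\in My .
\]
Thus $\cM_0(\cH)$ consists of all maximally monotone operators. We seek a point of
$X_*(M):=\{x:0\in Mx\}$, and assume that the initial point $y_0$ satisfies
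$\|y_0-x_*\|\le R$ for some $x_*\in X_*(M)$.

Fix $\lambda>0$. The resolvent $J_{\lambda M}:=(I+\lambda M)^{-1}$ is single-valued and
defined on all of $\cH$ \cite{minty}. A \emph{deterministic method} computes
\[
x_i=J_{\lambda M}(y_{i-1}),\qquad g_i:=y_{i-1}-x_i\in\lambda Mx_i,\qquad i=1,2,\ldots,
\]
where $y_i$ is a function of $y_0,x_1,\ldots,x_i$. All bounds below are stated for the
unsquared fixed-point residual $\|g_i\|=\|x_i-y_{i-1}\|$. Throughout, we write
\begin{equation}\label{eq:S}
m:=\lambda\mu,\qquad \gamma:=1+2m,\qquad S_i:=\sum_{j=0}^{i-1}\gamma^j .
\end{equation}

\subsection{Optimal worst-case rates when the modulus is known}

The proximal point method takes $y_i=x_i$. Its worst-case residual has order
$R/\sqrt i$ on $\cM_0(\cH)$ \cite{guyang}, and it contracts by the factor $1/(1+m)$ on
$\cM_\mu(\cH)$ \cite{rockafellar}. Kim's method satisfies \cite[Theorem 4.1]{kim}
\begin{equation}\label{eq:kim}
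\|g_i\|\le R/i\qquad\text{for all } M\in\cM_0(\cH),
\end{equation}
and the method of Park and Ryu, whose coefficients depend on $\mu$, satisfies
\cite[Sect.~3]{parkryu}
\begin{equation}\label{eq:pr}
\|g_i\|\le R/S_i\qquad\text{for all } M\in\cM_\mu(\cH).
\end{equation}
In sufficiently high dimension, no deterministic method improves \eqref{eq:kim} or
\eqref{eq:pr}, even if it is given $\mu$ \cite[Sect.~4]{parkryu}. Moreover, Kim's method
is the only one with predetermined step coefficients that satisfies \eqref{eq:kim} for
every $i$ \cite{yoon}. Any improvement that keeps \eqref{eq:kim} must therefore choose its
coefficients from the observed data.

\subsection{Existing adaptive accelerations}

Restarting Kim's method about every $e/m$ iterations gives a residual $O(e^{-mi/e})$
\cite[Sect.~5]{kim}, and restarts can also be triggered adaptively \cite{luyang}.
For small $m$, this exponent is about $2e$ times smaller than that of \eqref{eq:pr}.

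The closest earlier work is the adaptive anchoring of Suh, Park and Ryu
\cite[Sect.~7]{suh}; see also \cite{hexu}. It keeps \eqref{eq:kim}, and it is shown to
converge linearly if $M$ is strongly monotone and Lipschitz continuous. For its
continuous-time model, the proved exponent is half of the optimal one.
The adaptive method of Zhang \cite{zhang} needs no Lipschitz continuity. Its sublinear
bound has a larger constant than \eqref{eq:kim}, and its stated linear factor is
$1/(1+\sigma)$. Here $\sigma$ is at most $(2m+m^2)/r$ for a parameter $r>1$, and is also
bounded independently of $m$, so $\sigma<2m$ for both small and large $m$.
Tran-Dinh, Anh and Tien \cite{trandinh} obtain the rate $\rho^i$ for a $\rho$-contraction
with unknown $\rho$. Their prefactor has order $(1-\rho)^{-2}$, and their bound does not
reduce to $O(1/i)$ as $\rho\to1$.

\subsection{Main contribution}

This paper gives a method that uses neither $\mu$, nor $R$, nor the number of iterations,
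and satisfies
\begin{equation}\label{eq:main}
\|g_i\|\le\min\Big\{\frac Ri,\ C(m)\frac R{S_i}\Big\},\qquad
C(m):=\begin{cases}\min\{e^2\gamma^8,\,100\},&0\le m<7,\\ 2,&m\ge7,\end{cases}
\end{equation}
for all $\mu\ge0$, $M\in\cM_\mu(\cH)$ and $i\ge1$ (Theorem~\ref{thm:main}).
The value $2$ cannot be lowered (Theorem~\ref{thm:lower}). We do not claim that the
constant for $m<7$ is sharp.

The difficulty is that the iterates give only upper estimates of $\mu$. An operator can
look strongly monotone for many iterations and then stop doing so, and \eqref{eq:kim}
leaves no room for wasted iterations. The proposed method therefore maintains a
certificate from which \eqref{eq:kim} can be continued at any time.

\section{Certificates for the fixed-point residual}\label{sec:cert}

After $i$ iterations, monotonicity confines the solutions to the closed convex set
\[
P_i:=\{z\in\cH:\ G_j(z)\ge0,\ j=1,\ldots,i\}\supseteq X_*(M),
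\qquad G_j(z):=\ip{g_j}{x_j-z}.
\]
We call a pair $(A,B)$ of nonnegative numbers \emph{valid at $i$} if
\begin{equation}\label{eq:valid}
A\|g_i\|^2+2B\,G_i(z)\le\|y_0-z\|^2\qquad\text{for all } z\in P_i .
\end{equation}
A valid pair remains valid when its entries are decreased. Taking $z=x_*$ shows that it
certifies $A\|g_i\|^2\le R^2$.

We estimate $\gamma$ by $\gamma_1:=\infty$ and
\[
\gamma_{i+1}:=\min\Big\{\gamma_i,\
1+2\frac{\ip{g_{i+1}-g_i}{x_{i+1}-x_i}}{\|x_{i+1}-x_i\|^2}\Big\}.
\]
Here and below, a fraction with zero denominator is read as $\infty$.
In this section we assume $\gamma_2<\infty$, as will be the case for the proposed method.
For $M\in\cM_\mu(\cH)$ we have
\begin{equation}\label{eq:gam}
\gamma_i\ge\gamma_{i+1}\ge\gamma,\qquad
2\ip{g_{i+1}-g_i}{x_{i+1}-x_i}\ge(\gamma_{i+1}-1)\|x_{i+1}-x_i\|^2 .
\end{equation}

These ingredients have precedents. The pair $(i^2,i)$ in \eqref{eq:valid} is the
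inequality behind the proofs of \eqref{eq:kim} in \cite{kim,parkryu}. Projections onto
half-spaces containing $X_*(M)$ were combined with proximal steps in \cite{solodov}, and
using past inequalities to strengthen an optimal guarantee is the idea of
\cite{drori,grimmer} in convex minimization. A running estimate similar to $\gamma_i$
appears in \cite{trandinh}.

The first lemma extracts from a valid pair a point $q$, which will serve as an anchor.

\begin{lemma}\label{lem:proj}
Let $(A,B)$ be valid at $i$, and let $q=\proj_{P_i}(y_0-Bg_i)$. Then
\begin{equation}\label{eq:proj}
\|q-z\|^2+A\|g_i\|^2+2B\,G_i(z)\le\|y_0-z\|^2\qquad\text{for all } z\in P_i .
\end{equation}
\end{lemma}
\begin{proof}
The function $f(z):=\|y_0-z\|^2-2BG_i(z)$ equals $\|z-(y_0-Bg_i)\|^2$ plus a constant.
By the projection inequality, $f(z)\ge f(q)+\|q-z\|^2$ on $P_i$.
Validity gives $f(q)\ge A\|g_i\|^2$.
\end{proof}

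The next lemma analyzes a step toward an anchor. The step does not depend on
$\gamma_{i+1}$, but the resulting inequality improves with it.

\begin{lemma}\label{lem:anchor}
Let $q\in\cH$, $\kappa>0$, $K=\kappa+1$ and $y_i=(\kappa x_i+q)/K$. Then for all $z\in\cH$,
\begin{equation}\label{eq:anchor}
K^2\|g_{i+1}\|^2+2K\,G_{i+1}(z)\le\|q-z\|^2
+\frac{K\kappa}{1+\gamma_{i+1}\kappa}\big(\kappa\|g_i\|^2+2G_i(z)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $d=x_i-z$ and $\Delta=x_{i+1}-x_i$. Since $y_i=x_{i+1}+g_{i+1}$, we have
$q-z=d+K\Delta+Kg_{i+1}$. Using \eqref{eq:gam} and then minimizing over $\Delta$,
\begin{align*}
\|q-z\|^2-K^2\|g_{i+1}\|^2-2K\ip{g_{i+1}}{d+\Delta}
&=\|d+K\Delta\|^2+2K\kappa\ip{g_{i+1}}{\Delta}\\
&\ge\|d\|^2+2K\ip{d+\kappa g_i}{\Delta}+K(1+\gamma_{i+1}\kappa)\|\Delta\|^2\\
&\ge\|d\|^2-\frac{K}{1+\gamma_{i+1}\kappa}\|d+\kappa g_i\|^2 .
\end{align*}
Expand the last square. The resulting coefficient of $\|d\|^2$ is nonnegative because
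$K\le1+\gamma_{i+1}\kappa$, and dropping that term gives \eqref{eq:anchor}.
\end{proof}

When $\mu$ is known, the relaxed step $y_i=x_i-g_i/\gamma$ is a $1/\gamma$-contraction
\cite[Lemma 2.1]{parkryu}. The third lemma measures the loss from using $\gamma_i$ instead.

\begin{lemma}\label{lem:relax}
Let $i\ge2$ and $y_i=x_i-g_i/\gamma_i$. Then $f_i\|g_{i+1}\|\le\|g_i\|$, where
\begin{equation}\label{eq:f}
f_i:=\frac{\gamma_i(\gamma_{i+1}+1)}{2\gamma_i+1-\gamma_{i+1}}
\ge\max\Big\{\frac{\gamma_{i+1}+1}{2},\
\gamma_{i+1}\frac{\gamma_{i+1}+1}{\gamma_i+1}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $s=1/\gamma_i$, $c=(1+s)/(1+\gamma_{i+1})$ and $\Delta=x_{i+1}-x_i$.
Then $g_{i+1}=-\Delta-sg_i$, so \eqref{eq:gam} reads $\|\Delta\|^2+2c\ip{g_i}{\Delta}\le0$,
that is, $\|\Delta+cg_i\|\le c\|g_i\|$. Also $c\ge s$, since $\gamma_{i+1}\le\gamma_i$. Hence
\[
\|g_{i+1}\|\le\|\Delta+cg_i\|+(c-s)\|g_i\|\le(2c-s)\|g_i\|=\|g_i\|/f_i .
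\]
The first lower bound in \eqref{eq:f} follows from $\gamma_{i+1}\ge1$. The second is
equivalent to $(\gamma_i-\gamma_{i+1})^2+(\gamma_i-\gamma_{i+1})\ge0$.
\end{proof}

\section{Accelerating the proximal point method without knowing the modulus}
\label{sec:method}

The method below carries a valid pair $(A_i,B_i)$ and a number $L_i$ with
$\|g_i\|\le R/L_i$. It takes anchored steps until this bound is three times better than
\eqref{eq:kim} requires at the next iteration. It takes relaxed steps for as long as
that margin lasts. We write $t_+=\max\{t,0\}$.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Proposed Parameter-Free Accelerated Proximal Point Method}\\[3pt]
Input: $M\in\cM_0(\cH)$, $y_0\in\cH$, $\lambda>0$.\\
Let $y_1=x_1=J_{\lambda M}(y_0)$ and $x_2=J_{\lambda M}(y_1)$. Stop if $g_2=0$.\\
Let $L_2=B_2=(\gamma_2+3)/2$ and $A_2=L_2^2$.\\
For $i=2,3,\ldots$\\
\hspace*{1em}If $L_i<3(i+1)$, take an \emph{anchored step}:
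\begin{align*}
&\kappa_i=\min\Big\{\frac{A_i+i}{i+1},\ \frac{B_i}{(i+1-B_i)_+}\Big\},\qquad
 b_i=\frac{(i+1)\kappa_i}{\kappa_i+1},\qquad q_i=\proj_{P_i}(y_0-b_ig_i),\\
&y_i=\frac{\kappa_ix_i+q_i}{\kappa_i+1},\qquad x_{i+1}=J_{\lambda M}(y_i),\\
&B_{i+1}=\min\{\kappa_i+1,\ i+1+(\gamma_{i+1}-1)b_i\},\\
&A_{i+1}=(\kappa_i+1)B_{i+1},\qquad L_{i+1}=\sqrt{A_{i+1}}.
\end{align*}
\hspace*{1em}Otherwise, take a \emph{relaxed step}:
\begin{align*}
&y_i=x_i-g_i/\gamma_i,\qquad x_{i+1}=J_{\lambda M}(y_i),\\
&L_{i+1}=f_iL_i,\qquad B_{i+1}=i+2,\qquad A_{i+1}=L_{i+1}^2-2B_{i+1}L_{i+1}.
\end{align*}
\end{minipage}}
\end{center}

If $g_2=0$, then $x_2$ is a solution, so we assume $g_2\ne0$. In that case
$x_2-x_1=-g_2\ne0$, and $\gamma_2<\infty$. Each iteration evaluates the resolvent once.
Remark~\ref{rem:cost} shows that the projection can be made inexpensive.

To analyze the scalars for $M\in\cM_\mu(\cH)$, we compare them with the sequences
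\begin{equation}\label{eq:a}
a_2:=4m+m^2,\quad
a_{i+1}:=\min\Big\{2a_i+\frac{a_i^2}{(i+1)^2},\ \gamma a_i+2mi(i+1)\Big\},\quad
\ell_i:=\sqrt{i^2+a_i},
\end{equation}
which are nondecreasing functions of $m$. We will use that
\begin{equation}\label{eq:aupper}
a_{i+1}\le2m(i+1)^3\qquad\text{whenever } i\ge1 \text{ and } mi\le1 .
\end{equation}
This is clear for $i=1$. For $i\ge2$, induction and the second entry of the minimum give
$a_{i+1}\le2m(i^3+2mi^3+i^2+i)\le2m(i^3+3i^2+i)$.

\begin{lemma}\label{lem:growth}
Let $M\in\cM_\mu(\cH)$ with $\mu\ge0$. The method is well defined, every anchored step has
$b_i\ge i$, and
\begin{equation}\label{eq:L}
L_i\ge\min\{3(i+1),\,\ell_i\}\ge i\qquad\text{for all } i\ge2 .
\end{equation}
\end{lemma}
\begin{proof}
We show by induction that for each $i\ge2$, either $L_i\ge3(i+1)$ or
\begin{equation}\label{eq:ind}
A_i\ge i^2+a_i\qquad\text{and}\qquad B_i\ge i+\min\{1,\ a_i/(i+1)^2\}.
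\end{equation}
This implies \eqref{eq:L}, since $L_i^2\ge A_i$. For $i=2$, \eqref{eq:ind} follows from
$B_2\ge2+m$ and $A_2=B_2^2$.

Suppose that step $i$ is anchored, so that \eqref{eq:ind} holds.
Let $\underline\kappa=i+a_i/(i+1)$. Then
\[
\underline\kappa\le\frac{A_i+i}{i+1},\qquad
\frac{(i+1)\underline\kappa}{\underline\kappa+1}=i+\frac{a_i}{(i+1)^2+a_i}\le B_i .
\]
Hence $\kappa_i\ge\underline\kappa\ge i$ and $b_i\ge i$. Since
\begin{equation}\label{eq:Bform}
i+1+(\gamma_{i+1}-1)b_i=\frac{(i+1)(1+\gamma_{i+1}\kappa_i)}{\kappa_i+1},
\end{equation}
we obtain
\begin{align*}
A_{i+1}&\ge\min\{(\underline\kappa+1)^2,\ (i+1)(1+\gamma\underline\kappa)\}=(i+1)^2+a_{i+1},\\
B_{i+1}&\ge i+1+\min\{a_i/(i+1),\ 2mi\}.
\end{align*}
If $a_i/(i+1)<1$, then $a_{i+1}\le3a_i$ by \eqref{eq:a}, so $a_{i+1}/(i+2)^2\le a_i/(i+1)$.
If $2mi<1$, then \eqref{eq:aupper} and $(i+1)^3\le i(i+2)^2$ give $a_{i+1}/(i+2)^2\le2mi$.
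Thus \eqref{eq:ind} holds at $i+1$.

Suppose that step $i$ is relaxed, and let $n=i+1\ge3$. By \eqref{eq:f}, $L_n\ge3n(1+m)$.
If $mn\ge1$, then $L_n\ge3(n+1)$. If $mn<1$, then
\[
A_n=L_n(L_n-2n-2)\ge3n(n-2+3mn)=n^2+2n(n-3)+9mn^2\ge n^2+2mn^3 ,
\]
where the last step uses $2n(n-3)\ge2mn^2(n-3)$. With \eqref{eq:aupper} and $B_n=n+1$,
this gives \eqref{eq:ind} at $n$.
\end{proof}

\begin{proposition}\label{prop:valid}
For every $i\ge2$, the pairs $(A_i,B_i)$ and $(L_i^2,0)$ are valid at $i$.
In particular, $\|g_i\|\le R/L_i$.
\end{proposition}
\begin{proof}
For $z\in P_i$ and $|s|\le1$, expanding the squares and using $G_i(z)\ge0$ gives
\begin{equation}\label{eq:fejer}
\|x_i+sg_i-z\|\le\|x_i+g_i-z\|=\|y_{i-1}-z\| .
\end{equation}
We prove the claim by induction, together with
\begin{equation}\label{eq:ball}
\|y_{i-1}-z\|\le\|y_0-z\|\qquad\text{for all } z\in P_{i-1}.
\end{equation}
For $i=2$, \eqref{eq:ball} follows from \eqref{eq:fejer}. Since $y_0-x_2=g_1+g_2$ and
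$2\ip{g_1-g_2}{g_2}=(\gamma_2-1)\|g_2\|^2$, we have $\ip{g_2}{y_0-x_2}=L_2\|g_2\|^2$.
Therefore, for all $z$,
\[
L_2^2\|g_2\|^2+2L_2G_2(z)=2L_2\ip{g_2}{y_0-z}-L_2^2\|g_2\|^2\le\|y_0-z\|^2 .
\]

Suppose that step $i$ is anchored. The definition of $\kappa_i$ gives $b_i\le B_i$.
Together with $b_i\ge i$, it also gives $b_i\kappa_i=(i+1)\kappa_i-b_i\le A_i$.
So $(b_i\kappa_i,b_i)$ is valid at $i$, and Lemma~\ref{lem:proj} yields
\begin{equation}\label{eq:half}
\|q_i-z\|^2+b_i\big(\kappa_i\|g_i\|^2+2G_i(z)\big)\le\|y_0-z\|^2
\qquad\text{for all } z\in P_i .
\end{equation}
By \eqref{eq:Bform}, $B_{i+1}\kappa_i/(1+\gamma_{i+1}\kappa_i)\le b_i$.
Multiplying \eqref{eq:anchor} by $B_{i+1}/(\kappa_i+1)\le1$ and applying \eqref{eq:half}
shows that $(A_{i+1},B_{i+1})$ is valid at $i+1$, and hence so is $(L_{i+1}^2,0)$.
For $z\in P_i$, both $x_i$ and $q_i$ lie within distance $\|y_0-z\|$ of $z$.
The same then holds for their convex combination $y_i$, which proves \eqref{eq:ball} at $i+1$.

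Suppose that step $i$ is relaxed. Then \eqref{eq:ball} at $i+1$ follows from
\eqref{eq:fejer}, and $(L_{i+1}^2,0)$ is valid by Lemma~\ref{lem:relax}.
For $z\in P_{i+1}$, \eqref{eq:fejer} and \eqref{eq:ball} give
\[
G_{i+1}(z)\le\|g_{i+1}\|\,\|x_{i+1}-z\|\le\|y_0-z\|^2/L_{i+1}.
\]
Since $L_{i+1}\ge3(i+1)\ge2B_{i+1}$, we have $A_{i+1}\ge0$. The identity
$A_{i+1}/L_{i+1}^2+2B_{i+1}/L_{i+1}=1$ now shows that $(A_{i+1},B_{i+1})$ is valid.
\end{proof}

The next lemma reduces the comparison with \eqref{eq:pr} to finding one iteration after
which all steps are relaxed.

\begin{lemma}\label{lem:reduce}
Let $M\in\cM_\mu(\cH)$ with $\mu>0$, and suppose that $\ell_n\ge3(n+1)$ for some $n\ge2$.
Then
\[
\frac{S_i}{L_i}\le C_n(\gamma):=\frac{2\gamma^{n+1}}{3(n+1)(\gamma^2-1)}
\qquad\text{for all } i\ge2 .
\]
\end{lemma}
\begin{proof}
We have $mn>1$, since otherwise \eqref{eq:aupper} would give $\ell_n^2\le3n^2$.
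By \eqref{eq:L}, step $n$ is relaxed. If a step $i\ge n$ is relaxed, then
$L_{i+1}\ge3(i+1)(1+m)\ge3(i+2)$, so the next step is relaxed too.
Use the first bound in \eqref{eq:f} at step $n$ and the second at the later steps.
The product telescopes, and for $i>n$,
\[
L_i\ge L_n\,\frac{\gamma_i+1}{2}\prod_{j=n+2}^{i}\gamma_j
\ge3(n+1)\,\frac{\gamma+1}{2}\,\gamma^{i-n-1}.
\]
Since $S_i\le\gamma^i/(\gamma-1)$, the claim holds for $i>n$.

For the earlier iterations, convexity of $j\mapsto\gamma^j$ gives
$S_i\le i(1+\gamma^i)/2=i(1+mS_i)$, so
\[
\frac{S_{i+1}}{S_i}=\gamma+\frac1{S_i}\ge1+m+\frac1i .
\]
On the other hand, \eqref{eq:a} and $\ell_i\ge i$ give
\begin{equation}\label{eq:ell}
\ell_{i+1}^2\le\gamma\ell_i^2+(\gamma+1)i+1
\le\Big(\gamma+\frac1i\Big)\Big(1+\frac1i\Big)\ell_i^2
\le\Big(1+m+\frac1i\Big)^2\ell_i^2 .
\end{equation}
Thus $S_i/\ell_i$ and $S_i/(i+1)$ are both nondecreasing in $i$. By \eqref{eq:L}, for
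$2\le i\le n$ we get $S_i/L_i\le S_n/(3(n+1))\le C_n(\gamma)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\mu\ge0$ and $M\in\cM_\mu(\cH)$, and let $\|y_0-x_*\|\le R$ for some $x_*\in X_*(M)$.
Then the iterates of the proposed method satisfy, for every $i\ge1$,
\[
\|x_i-y_{i-1}\|\le
\min\Bigg\{\frac1i,\ \frac{C(\lambda\mu)}{\sum_{j=0}^{i-1}(1+2\lambda\mu)^j}\Bigg\}\,R ,
\]
where $C(m)=\min\{e^2(1+2m)^8,\,100\}$ for $m<7$, and $C(m)=2$ for $m\ge7$.
\end{theorem}
\begin{proof}
For $i=1$, the inequality $G_1(x_*)\ge0$ gives $\|g_1\|^2\le\ip{g_1}{y_0-x_*}$, so
$\|g_1\|\le R$. For $i\ge2$, the bound $R/i$ follows from Proposition~\ref{prop:valid} and
\eqref{eq:L}. This also settles the case $m=0$. It remains to show that
$S_i/L_i\le C(m)$ for $m>0$ and $i\ge2$.

\emph{The bound $2$ for $m\ge7$.} Here $L_2\ge9$ and $f_i\ge8$, so all steps are relaxed.
We claim that
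\begin{equation}\label{eq:two}
L_i\ge\frac{\gamma_i^{\,i}}{2(\gamma_i-1)},
\end{equation}
which is at least $\frac12\sum_{j=0}^{i-1}\gamma_i^{\,j}\ge S_i/2$.
For $i=2$, the claim reads $(\gamma_2+3)(\gamma_2-1)\ge\gamma_2^2$, which is true.
If it holds at $i$, then
\[
L_{i+1}\ge\frac{\gamma_{i+1}+1}{2}\,h(\gamma_i),\qquad
h(t):=\frac{t^{i+1}}{(t-1)(2t+1-\gamma_{i+1})}.
\]
For $t\ge\gamma_{i+1}\ge15$,
\[
\frac{h'(t)}{h(t)}\ge\frac3t-\frac1{t-1}-\frac2{t+1}=\frac{t-3}{t(t^2-1)}>0 .
\]
So $h(\gamma_i)\ge h(\gamma_{i+1})$, which gives \eqref{eq:two} at $i+1$.

\emph{The bound $e^2\gamma^8$.} Since $2^i\le2i(i+1)$ for $2\le i\le6$, induction in
\eqref{eq:a} gives $a_i\ge2^im$ for $2\le i\le7$. In particular, $a_i\ge2m(i+1)^2$ at $i=7$.
Whenever this inequality holds with $i\ge7$, the minimum in \eqref{eq:a} equals its second
entry, and $a_{i+1}\ge2m(i+1)(2i+1)\ge2m(i+2)^2$. Hence the first inequality in
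\eqref{eq:ell} is an equality for all $i\ge7$. With
\[
w:=1/m,\qquad v:=w+8,\qquad p_i:=(w+1)i+w^2/2+w,
\]
that equality can be written as $\ell_{i+1}^2+p_{i+1}=\gamma(\ell_i^2+p_i)$.
Also, $\ell_7^2+p_7\ge w^2/2+8w+56\ge v^2/2$.

Let $\tau=\ln\gamma$ and $n=7+\lceil4.63/\tau\rceil$. The standard inequality
$\ln\gamma\ge2(\gamma-1)/(\gamma+1)$ means that
\begin{equation}\label{eq:tau}
1/\tau\le(w+1)/2 .
\end{equation}
It follows that $n+1\le2.315\,v$ and $p_n\le2.815\,v^2$.
Since $\gamma^{n-7}\ge e^{4.63}>102.5$,
\[
\ell_n^2\ge(51.25-2.815)\,v^2>9\,(2.315\,v)^2\ge9(n+1)^2 .
\]
So Lemma~\ref{lem:reduce} applies. Using $\sinh\tau\ge\tau$ and $e^{2.63}<13.89$,
\[
C_n(\gamma)=\frac{\gamma^n}{3(n+1)\sinh\tau}
\le\frac{e^{4.63}\gamma^8}{13.89}\le e^2\gamma^8 .
\]

\emph{The bound $100$.} For $m\le0.19$ we have $e^2\gamma^8<98$. The range $[0.19,7]$ is
covered by the intervals $[m_-,m_+]$ below. The row for $\ell_n$ is obtained by evaluating
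\eqref{eq:a} at $m_-$ and rounding down. The last row is rounded up.
\[
\begin{array}{l|ccccccccc}
m_- &0.19&0.27&0.4&0.6&0.75&1&1.4&2.2&4\\
m_+ &0.27&0.4&0.6&0.75&1&1.4&2.2&4&7\\ \hline
n &17&13&10&8&7&6&5&4&3\\
\ell_n\text{ at }m_- &60.3&44.9&34.1&28.9&24.7&21.5&18.8&15.9&13.6\\
C_n(1+2m_+) &65&80&93&54&69&82&98&99&38
\end{array}
\]
Since $\ell_n$ is nondecreasing in $m$, we have $\ell_n\ge3(n+1)$ throughout each interval.
The function $C_n$ is increasing where $\gamma^2\ge(n+1)/(n-1)$, which includes the
corresponding interval. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

In terms of iteration counts, not knowing $\mu$ has only an additive cost, which is
independent of the accuracy.

\begin{corollary}\label{cor:iter}
In the setting of Theorem~\ref{thm:main}, let $\mu>0$ and $\varepsilon>0$. Let
$N_*:=\min\{i\ge1:R/S_i\le\varepsilon\}$ be the iteration count given by the optimal bound
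\eqref{eq:pr}. Then $\|g_i\|\le\varepsilon$ for all
$i\ge N_*+\lceil1/(\lambda\mu)\rceil+9$. If $\lambda\mu\ge7$, this holds for all $i\ge N_*+1$.
\end{corollary}
\begin{proof}
Since $S_{N_*+k}\ge\gamma^kS_{N_*}$, it suffices that $\gamma^k\ge C(m)$.
By \eqref{eq:tau}, $\log_\gamma(e^2\gamma^8)=2/\tau+8\le1/m+9$.
For $m\ge7$, we have $\gamma\ge2=C(m)$.
\end{proof}

\begin{remark}\label{rem:cost}
The method can be run with a constant number of stored vectors. At an anchored step $i$,
let $k$ be the previous anchored step. The proof of Proposition~\ref{prop:valid} derives
\eqref{eq:valid} for $(b_i\kappa_i,b_i)$ from only five inequalities: \eqref{eq:half} at $k$,
\[
G_k(z)\ge0,\qquad G_{k+1}(z)\ge0,\qquad G_i(z)\ge0,\qquad \|x_i-z\|^2\le\|y_0-z\|^2 .
\]
If there is no such $k$, the first three are replaced by $G_2(z)\ge0$. Each inequality is
affine in $z$ and, by the same induction, holds on $X_*(M)$. One may therefore project onto
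the intersection of these half-spaces instead of $P_i$, and Theorem~\ref{thm:main} is unchanged.
\end{remark}

\begin{remark}
Strong monotonicity enters the proof only through $\gamma_j\ge\gamma$. The bound at
iteration $i$ therefore holds for any $M\in\cM_0(\cH)$ with $m$ replaced by the observed
value $(\gamma_i-1)/2$. This value can be positive even if $M$ is not strongly monotone.
\end{remark}

\section{Lower bound for methods that do not know the modulus}\label{sec:lower}

One would like a single method that satisfies \eqref{eq:pr} exactly for all $\mu$.
This section shows that none exists, even for one prescribed iteration count and even if
\eqref{eq:kim} is not required. In the terminology of \cite{carmon}, the price of
adaptivity is at least $2$. The construction adds a nonlinear first coordinate to a shift
operator of the kind used in \cite{parkryu}, and uses the resisting oracle technique of
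\cite{nemirovski}.

\begin{theorem}\label{thm:lower}
Let $N\ge2$, $\dim\cH\ge2N$, $y_0\in\cH$, $\lambda>0$ and $c<2$. Consider any deterministic
method, which may depend on $N$ and $\lambda$ but not on $\mu$. For every sufficiently large
$\mu$, there is an operator $M\in\cM_\mu(\cH)$ with a zero $x_*$ such that
\[
\min_{1\le i\le N}\|x_i-y_{i-1}\|>c\,\frac{\|y_0-x_*\|}{S_N}.
\]
\end{theorem}
\begin{proof}
After a translation, assume $y_0=0$. Fix a unit vector $u_1$. Let $y_1$ be the point that
the method chooses after receiving $x_1=u_1$, and let $t=\ip{y_1}{u_1}$. The number $t$ does
not depend on $\mu$. Define
\[
(\varphi(s),\psi(s)):=
\begin{cases}
(\min\{s,1\},\ \max\{s-1,0\}),&t=1,\\
(0,\ \min\{|s|,|s-t|\}),&t\ne1.
\end{cases}
\]
In both cases $(\varphi,\psi):\mathbb R\to\mathbb R^2$ is $1$-Lipschitz, and
$\varphi(0)=\psi(0)=\psi(t)=0$. Let $\theta=1+1/\gamma$. For an orthonormal family
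$u_1,\ldots,u_N$ to be chosen, write $v^{(j)}=\ip{v}{u_j}$ and
\[
T(v):=\theta u_1+\frac1\gamma\Big(\varphi(v^{(1)})u_1+\psi(v^{(1)})u_2
+\sum_{j=2}^{N-1}v^{(j)}u_{j+1}\Big).
\]
The map $\gamma T$ is nonexpansive, so $(I+\gamma T)/2=J_F$ for a maximally monotone $F$
\cite[Chapter 23]{bauschke}. Define $M$ by $\lambda Mx=mx+F((1+m)x)$. Then
$M\in\cM_\mu(\cH)$ and
\[
J_{\lambda M}=\frac{I+\gamma T}{\gamma+1},\qquad
I-J_{\lambda M}=\frac{I-T}{\theta},\qquad J_{\lambda M}(0)=u_1 .
\]
The zero $x_*$ of $M$ is the fixed point of the $1/\gamma$-contraction $T$, so
$\|x_*\|\le\theta/(1-1/\gamma)=(\gamma+1)/(\gamma-1)$.

For $j=2,\ldots,N$ in turn, choose a unit vector $u_j$ orthogonal to $u_1,\ldots,u_{j-1}$
and $y_1,\ldots,y_j$. This is possible since $\dim\cH\ge2N$, and it is not circular.
Indeed, under these orthogonality conditions $T(y_k)$ depends only on $y_k$ and
$u_1,\ldots,u_k$; for $k=1$ this uses $\psi(t)=0$. So $y_{k+1}$ is determined before
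$u_{k+1}$ is chosen.

Fix $1\le k\le N-1$, and let $v=y_k$, $s=v^{(1)}$ and $r=T(v)-v$. Then
\[
r^{(1)}=\theta+\varphi(s)/\gamma-s,\qquad \sum_{j=2}^{k}\gamma^{j-1}r^{(j)}=\psi(s).
\]
For $k\ge2$ the second identity telescopes, because $v^{(k)}=0$. For $k=1$ both of its sides
vanish. With $W:=(\sum_{j=0}^{N-2}\gamma^{2j})^{1/2}$, the Cauchy--Schwarz inequality gives
$W\|r\|\ge|r^{(1)}|+\psi(s)$. If $t=1$, then
\[
r^{(1)}+\psi(s)=\theta-(1-1/\gamma)\min\{s,1\}\ge2/\gamma .
\]
If $t\ne1$, then $|r^{(1)}|+\psi(s)=|\theta-s|+\psi(s)\ge\psi(\theta)$. This is at least
$2/\gamma$ for large $\gamma$, since $\psi(\theta)\to\psi(1)>0$. In both cases
\[
\|g_{k+1}\|=\frac{\|r\|}{\theta}\ge\frac{2}{(\gamma+1)W},
\]
and $\|g_1\|=1$ satisfies the same bound. Consequently,
\[
\frac{S_N\min_{i\le N}\|g_i\|}{\|y_0-x_*\|}\ge\frac{2(\gamma-1)S_N}{(\gamma+1)^2W}.
\]
The right-hand side tends to $2$ as $\mu\to\infty$, because $S_N\sim\gamma^{N-1}$ and
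$W\sim\gamma^{N-2}$.
\end{proof}

Taking $c=1$, $R=\|y_0-x_*\|$ and $\varepsilon=R/S_N$ shows that the single extra iteration
in Corollary~\ref{cor:iter} for $\lambda\mu\ge7$ cannot be removed either.

\section{Applications to splitting and forward methods}\label{sec:appl}

The proposed method accesses $M$ only through its resolvent. It thus applies to any
iteration of the form $(I+T)/2$ with $T$ nonexpansive.

\begin{corollary}
Let $T:\cH\to\cH$ be $\rho$-Lipschitz with an unknown $\rho\in[0,1]$, and let $T$ have a fixed
point within distance $R$ of $y_0$. The proposed method with $(I+T)/2$ in place of
$J_{\lambda M}$ satisfies, for every $i\ge1$,
\[
\|y_{i-1}-Ty_{i-1}\|\le2R\min\Big\{\frac1i,\ \frac{C(m)}{S_i}\Big\},
\qquad m=\frac{1-\rho}{1+\rho}.
\]
\end{corollary}
\begin{proof}
The map $(I+T)/2$ is the resolvent of a maximally monotone operator $M$, whose graph consists
of the pairs $\big((y+Ty)/2,\,(y-Ty)/2\big)$ \cite[Chapter 23]{bauschke}.
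For $a=y-y'$ and $b=Ty-Ty'$, we have
\[
\ip{a-b}{a+b}=\|a\|^2-\|b\|^2\ge m(\|a\|+\|b\|)^2\ge m\|a+b\|^2 .
\]
So $M\in\cM_m(\cH)$, and Theorem~\ref{thm:main} applies with $\lambda=1$.
\end{proof}

The choice $T=(2J_{M_1}-I)(2J_{M_2}-I)$ covers the Douglas--Rachford splitting method, and
hence ADMM \cite{eckstein}. The choice $T=I-2\beta F$ covers the forward method for a
$\beta$-cocoercive operator $F$. The PDHG method is covered by working in the inner product
defined by its preconditioner \cite{heyuan}. In each case the bound $R/i$ on the fixed-point
residual obtained in \cite{kim} is retained, and the rate becomes linear without any tuning
whenever $T$ is a contraction.

\section{Conclusion}\label{sec:conc}

This paper developed a proximal point method that keeps the exactly optimal bound for
maximally monotone operators, and is optimal up to a universal constant for every modulus
of strong monotonicity. A lower bound ruled out exact optimality for all moduli at once,
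and showed that the constant $2$ attained for $\lambda\mu\ge7$ is the best possible on that
range.

The best constant over all $\mu\ge0$ lies between $2$ and $100$, and this paper does not
determine it. It also remains open whether the term $1/(\lambda\mu)$ in
Corollary~\ref{cor:iter} can be replaced by an absolute constant.

\end{document}
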